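\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ppart}[1]{\bigskip\noindent{\Large\bfseries #1\par}\medskip}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\title{A Counterexample to the Multidimensional Birkhoff Theorem\\ for $C^0$ Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Birkhoff's graph theorem fails for $C^0$ Lagrangians in high dimension. For every finite $r\geq2$ and every closed manifold of sufficiently large dimension, we construct an autonomous Tonelli Hamiltonian of class $C^r$ and a $C^0$-limit of Hamiltonian diffeomorphisms that sends the zero section to an invariant set which is not a graph. This answers negatively a question recently formulated by Charfi and Trifa. The proof combines a convex integration scheme for gradient maps, Whitney's failure of Sard's theorem, and a symplectic version of Bing shrinking.
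\end{abstract}

\section{Introduction}

\subsection{Overview}

Birkhoff \cite{Bi} proved that an essential closed curve invariant under an area-preserving twist map of the annulus is a Lipschitz graph. The curve is only assumed to be continuous. The known analogues in higher dimension all ask for more. After work of Herman \cite{He} and Bialy--Polterovich \cite{BP}, Arnaud \cite{Ar} showed that a $C^1$ Lagrangian submanifold which is Hamiltonian isotopic to the zero section and invariant under an autonomous Tonelli flow is a graph. Arnaud--Venturelli \cite{AV} treated time-periodic flows, and Charfi \cite{Ch} replaced invariance by a recurrence condition. Bernard--dos Santos \cite{BS} and Amorim--Oh--dos Santos \cite{AOS} reached Lipschitz Lagrangians. What remained was the regularity of Birkhoff's own statement.

\begin{quest}[{\cite[Question 1]{CT}}]\label{q:main}
Let $\cL\subset T^*M$ be the image of a closed exact Lagrangian under a homeomorphism that is a $C^0$-limit of exact symplectomorphisms. If a Tonelli flow preserves $\cL$, must $\cL$ be a graph?
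\end{quest}

Charfi and Trifa \cite{CT} proved that it must when $\cL$ can be approximated by smooth exact Lagrangians whose Liouville primitives converge to a continuous function on $\cL$. We show that without such a hypothesis the answer is no.

\subsection{Main Results}

A Hamiltonian $H:T^*M\to\R$ is \emph{Tonelli} if it is $C^2$, fibrewise superlinear, and $\partial_p^2H$ is positive definite. Its flow $\phi_H^t$, given by $\dot q=\partial_pH$, $\dot p=-\partial_qH$, is then complete. We write $0_M$ for the zero section and $\hat f$ for the cotangent lift of a diffeomorphism $f$. Let $\cH$ be the set of homeomorphisms of $T^*M$ that are locally uniform limits of Hamiltonian diffeomorphisms. It is a group, and it contains every homeomorphism that is a locally uniform limit of its elements.

\begin{theor}\label{thm:main}
For every integer $r\geq2$ there is an integer $d(r)$ with the following property. For every closed manifold $M$ of dimension at least $d(r)$, there exist an autonomous Tonelli Hamiltonian $H$ of class $C^r$ and a homeomorphism $\psi\in\cH$ such that $\cL=\psi(0_M)$ satisfies:
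\begin{enumerate}
\item $\phi_H^t(\cL)=\cL$ for all $t\in\R$;
\item some fibre of $T^*M$ contains two distinct points of $\cL$.
\end{enumerate}
\end{theor}

\begin{rem}
Hamiltonian diffeomorphisms are exact, so this settles Question \ref{q:main}, and also \cite[Question 5(a)]{CT}. In particular, the hypothesis on primitives in \cite[Theorems 4 and 6]{CT} cannot be removed, even on tori. The example is local: outside a ball of $M$, the set $\cL$ is the zero section and $H=\frac12|p|^2$ for a prescribed metric.
\end{rem}

A $C^1$ function on $\R^2$ that equals $\frac12|x|^2$ near infinity and has injective gradient is convex. The source of the example is that this fails completely when the gradient is only a limit of injective maps.

\begin{theor}\label{thm:grad}
Let $u_0\in C_c^\infty(\R^2)$ and $\epsilon>0$. There exist $u\in C^1_c(\R^2)$ with $\|u-u_0\|_\infty<\epsilon$ and a smooth isotopy $(h_t)_{t\geq0}$ of $\R^2$, starting at the identity and supported in a fixed compact set, such that $h_t\to\id-\nabla u$ uniformly as $t\to\infty$.
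\end{theor}

Our $d(r)$ is large and tends to infinity with $r$. We do not settle the following.

\begin{quest}
Is there a counterexample with $H$ of class $C^\infty$, or with $\dim M=2$?
\end{quest}

\subsection{Proof Sketch and Structure of the Article}

Part I constructs $H$ and $\cL$. For $u$ given by Theorem \ref{thm:grad} (Section \ref{s:grad}) and suitably rescaled, consider the free evolution of its graph,
\begin{equation}\label{eq:Lambda}
\Lambda_b=\{(x-b\nabla u(x),\nabla u(x)) : x\in\R^2\}\subset T^*\R^2,\qquad 0\leq b\leq\tau .
\end{equation}
Some intermediate $\Lambda_b$ is not a graph, but at both ends the projection to $\R^2$ is a limit of homeomorphisms. In Section \ref{s:whitney} we embed two fractal planes in $M$, along which the $\R^2$-valued coordinate $\Theta$ has zero differential. In Section \ref{s:ham} we realize the evolution \eqref{eq:Lambda} by orbits joining these two planes, which consist of rest points. The momenta $\eta\cdot d\Theta$ vanish at both ends, so the orbits close up to a compact invariant set. Closing up crushes the fibres of $\Lambda_\tau\to\R^2$ to points. Part II shows that this crushing does not change the symplectic topological type (Sections \ref{s:shrink} and \ref{s:proof}).

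Several ideas have well-known origins. Functions that vary along a connected critical set go back to Whitney \cite{Wh}. Mather \cite{Ma} used them to produce Aubry sets with a non-trivial connected quotient; see \cite{FFR} for restrictions on that phenomenon. Our $H$ is a correction of one of Ma\~n\'e's Hamiltonians \cite{Mn}. The oscillations are those of convex integration \cite{Gr}, and the limiting scheme of Part II is Bing's \cite{Bg}. The second step of Lemma \ref{lem:shrink} is an explicit instance of the flexibility of symplectic submanifolds of high codimension \cite{Gr,BO}. That a single point of a $C^0$ Lagrangian can carry several action values was discovered by Buhovsky--Humili\`ere--Seyfaddini \cite{BHS}.

Throughout, $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\ppart{Part I. The Hamiltonian and the Invariant Set}

\section{Gradients that are Limits of Diffeomorphisms}\label{s:grad}

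Write $Q_\ell=[-\ell,\ell]^2$. In this section norms are supremum norms, and the subscripts $1,2$ denote components.

\begin{lem}\label{lem:step}
Let $u$ be a smooth function and $h$ a diffeomorphism, both supported in $Q_\ell$. Put $P=\id-\nabla u$ and assume $\|P_1-h_1\|\leq\delta$. For $0<\epsilon\leq\delta$ there are a smooth function $u'$ and an isotopy $(h^t)_{t\in[0,1]}$ from $h$ to some $h'$, all supported in $Q_{\ell+5\delta}$, such that, with $P'=\id-\nabla u'$,
\[
\|u'-u\|,\ \|P_1'-h_1'\|,\ \|P_2'-P_2\|,\ \|h^t_2-h_2\|\leq\epsilon,\qquad \|h_1^t-h_1\|\leq2\delta .
\]
\end{lem}

\begin{proof}
We write $o(1)$ for quantities that our successive choices make as small as we wish. Choose $a>0$ so small that $h$ and $P$ vary by $o(1)$ on sets of diameter $10a$. The lines $x_1\pm x_2\in a\Z$ cut the plane into open squares. Let $T^i$ be those which meet $Q_{\ell+2\delta}$, and pick $z^i\in T^i$ with the numbers $h_2(z^i)$ distinct. Choose a smooth $\beta:\R\to[-\delta,\delta]$ with $\beta(h_2(z^i))=P_1(z^i)-h_1(z^i)$. Let $g^t$ be the flow of $\beta(x_2)\partial_{x_1}$, multiplied by a cut-off equal to $1$ on $Q_{\ell+\delta}$ and supported in $Q_{\ell+2\delta}$. Then $(g^1h)_1(z^i)=P_1(z^i)$ for all $i$.

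Let $c^t$ be an isotopy supported in $\bigcup T^i$ such that $c^1$ sends almost all of each $T^i$ into a tiny neighbourhood of $z^i$. Put $\tilde h=g^1hc^1$. Then $|\tilde h_1-P_1|\leq2\delta+o(1)$ everywhere, and $\tilde h_1-P_1=o(1)$ outside an arbitrarily thin neighbourhood of the grid. Vertical lines are transverse to the grid, so
\[
m(x):=\int_0^1\tilde h_1(x_1,x_2+a\sin2\pi t)\,dt=P_1(x)+o(1)
\]
uniformly in $x$. The function
\[
\Sigma(x,t)=\int_0^t\big(\tilde h_1(x_1,x_2+a\sin2\pi t')-m(x)\big)\,dt'
\]
is $1$-periodic in $t$ and vanishes for $x\notin Q_{\ell+3\delta}$. For large $n$, set
\[
u'(x)=u(x)-\tfrac1n\Sigma(x,nx_1),\qquad \sigma^t(x)=\big(x_1,\,x_2+ta\,\zeta(x)\sin2\pi nx_1\big),\qquad h^t=g^thc^t\sigma^t .
\]
Here $\zeta$ is a cut-off, fixed before $a$, equal to $1$ on $Q_{\ell+4\delta}$ and supported in $Q_{\ell+5\delta}$. For small $a$, each $\sigma^t$ is a diffeomorphism, whatever $n$ is. We have $h_1'(x)=\tilde h_1(x_1,x_2+a\sin2\pi nx_1)$ for all $x$. Hence
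\[
P_1'=h_1'+(P_1-m)+O(1/n),\qquad P_2'=P_2+O(1/n).
\]
Finally, $c^t\sigma^t$ moves points by at most $3a$, while $g^t$ preserves $x_2$ and changes $x_1$ by at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grad}]
Suppose that both components of $P-h$ are bounded by $\delta$. Apply the lemma with an error $\epsilon'\leq\delta/10$. Then apply it again with the coordinates exchanged and $2\delta$ in place of $\delta$. Both components of the new difference are bounded by $\delta/2$. The function has changed by at most $2\epsilon'$, the isotopy has size $O(\delta)$, and the supports have grown by $O(\delta)$.

Start from $(u_0,\id)$ and iterate, with errors of sum less than $\epsilon/2$. The concatenated isotopy converges uniformly, and the maps $P$ converge uniformly to the same limit. Thus the functions converge in $C^1$ to the required $u$.
\end{proof}

\section{Whitney Coordinates}\label{s:whitney}

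Let $m\geq3$ and $k\geq4m$ be integers, and let $\B$ be the closed unit ball of $\R^k$. For an integer $K$, put
\[
D=K^{m+1},\qquad A(\theta,y)=(D\theta,2y)\quad\text{on }\R^2\times\R^k .
\]

\begin{lem}\label{lem:helix}
For $K$ large, there is an isotopy $(J_t)_{t\in[0,1]}$ of $\R^2\times\R^k$, starting at the identity, commuting with the translations of $\Z^2$ and supported in $\R^2\times\operatorname{int}\B$, such that $j=J_1A^{-1}$ satisfies
\[
\|dj\|\leq\tfrac12,\qquad\|(dj)^{-1}\|\leq K^3\qquad\text{on }\R^2\times\B .
\]
\end{lem}

\begin{proof}
Constants $C$ depend only on $m$. For $x\in\R$ and $y=(y_0,\dots,y_m)$ in the unit ball of $\R\times\C^{m-1}\times\R=\R^{2m}$, put $t=x/D$ and
\[
f(x,y)=\Big(t+K^{-2}y_0,\ \big((\tfrac1{4\sqrt m}+K^{-2}y_l)\,e^{2\pi iK^lt}\big)_{1\leq l\leq m}\Big)\in\R\times\C^m .
\]
Clearly $\|df\|\leq C/K$. If $|df(\dot x,\dot y)|\leq1$, the angular part of the last component gives $|\dot t|\leq CK^{-m}$. Then $|\dot x|\leq CK$ and $|\dot y|\leq CK^2$, so $\|(df)^{-1}\|\leq CK^2$.

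Suppose $f(x,y)=f(x',y')$ and put $\sigma=t-t'$. Then $|\sigma|\leq2K^{-2}$, each $K^l\sigma$ is within $CK^{-2}$ of an integer, and $K^m\sigma\in\Z$. By induction $|K^l\sigma|\leq CK^{-2}$ for all $l\leq m$. Thus $\sigma=0$, and $f$ is injective.

It follows that $(\theta,y)\mapsto f(D\theta,2y)$ embeds $\R/\Z\times\{|y|\leq\frac12\}$ in $\R/\Z\times\{|y|<\frac35\}$. Its core is a graph over $\R/\Z$, hence is isotopic to the axis. By isotopy extension and uniqueness of tubular neighbourhoods \cite[Chapters 4 and 8]{Hi}, the embedding is isotopic to $(\theta,y)\mapsto(\theta,O(\theta)y)$ for a loop $O$ in $O(2m)$. We may take $O$ from a fixed list of four loops. Replacing $f(x,y)$ by $f(x,O(x/D)^{-1}y)$ preserves the estimates and makes the embedding isotopic to the inclusion.

Take the product of two copies of $f$ and of multiplication by $K^{-2}$ on $\R^{k-4m}$, and compose it with $A$. This embeds $\R^2/\Z^2\times\frac12\B$. The product isotopy to the inclusion stays in $\R^2/\Z^2\times\operatorname{int}\B$, because $2(\frac35)^2+(\frac12)^2<1$. Extend it to an ambient isotopy and lift.
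\end{proof}

Let $M$ be a closed Riemannian manifold of dimension $k+2$. We regard $\cM=\R^2\times S^k$ as an open subset of a ball in $M$, namely a tubular neighbourhood of a $k$-sphere. Identify each hemisphere of $S^k$ with $\B$ by stereographic projection, so that $y=0$ is its pole. Off the poles we have smooth coordinates $(\theta,\omega_0,s_0)\in\R^2\times S^{k-1}\times\R$, where $\omega_0=y/|y|$ and $s_0=\pm\log_2|y|$, with opposite signs on the two hemispheres.

On each hemisphere, define
\[
\Phi_0=\id,\qquad\Phi_{n+1}=\Phi_n\circ A^{-n}J_1A^n,\qquad\text{so that }\Phi_n=j^nA^n .
\]
The map $A^{-n}J_1A^n$ is supported in $\{|y|<2^{-n}\}$ and changes $\theta$ by $O(D^{-n})$. Also $j$ is a contraction of $\R^2\times\B$ into itself. Hence both $\Phi_n$ and $\Phi_n^{-1}$ converge uniformly, and the limit $\Phi$ is a homeomorphism of $\cM$. It equals $\Phi_n$ where $|y|\geq2^{-n}$. Put
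\[
Z=\Phi(\R^2\times\{\text{poles}\}),\qquad(\Theta,\omega,s)=(\theta,\omega_0,s_0)\circ\Phi^{-1},\qquad\ve=(D^s+D^{-s})^{-1}.
\]
Then $(\Theta,\omega,s)$ are smooth coordinates on $\cM\setminus Z$. The map $\Theta$ is continuous on $\cM$, and
\begin{equation}\label{eq:Theta}
|\Theta-\theta\circ\Phi_n^{-1}|\leq CD^{-n}.
\end{equation}
We also write $\Theta$ and $s$ for the pull-backs of these functions to the cotangent bundle.

\begin{lem}\label{lem:charts}
On $\{|\Theta|\leq2,\ n\leq|s|\leq n+1\}$, the change of coordinates between $(D^n\Theta,\omega,s)$ and a fixed finite atlas of $M$, and its inverse, have derivatives of order $i\geq1$ bounded by $C_iK^{6in}$. The constants $C_i$ do not depend on $n$.
\end{lem}

\begin{proof}
On $\{\frac12\leq|y|\leq1\}$ we have $\Phi A^{-n}=j^nJ_1$. By the chain rule and induction on $i$, the bounds $a_n$ for the $i$-th derivative of $j^n$ satisfy $a_{n+1}\leq\frac12a_n+C$, so they are bounded. The $i$-th derivative of the inverse is a polynomial in these derivatives and in $(dj^n)^{-1}$, of degree at most $2i-1$ in the latter. Finally $\|(dj^n)^{-1}\|\leq K^{3n}$.
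\end{proof}

The exponent here does not depend on $m$, whereas $\ve\asymp K^{-(m+1)|s|}$. For large $m$, derivatives therefore cost only small powers of $\ve$.

\section{The Hamiltonian}\label{s:ham}

\subsection{An Approximate Complete Integral}

Fix $r\geq2$ and let $\Omega=\{|\Theta|<\frac34\}\setminus Z$. We write $f\prec\ve^\alpha$ if the derivatives of $f$ of order at most $r+1$, in the atlas of $M$, are $O(\ve^\alpha)$ on $\Omega$. For polynomials in $\eta\in\R^2$, this refers to the coefficients. Let $\partial_\Theta$ be the pair of coordinate fields $\partial/\partial\Theta_1,\partial/\partial\Theta_2$.

\begin{prop}\label{prop:S}
There is $m=m(r)$ such that, for every $\epsilon_0>0$, there exist numbers $0<\tau_0<\tau$, a smooth vector field $X$ on $\Omega$, and a smooth function
\[
S(q,\eta)=\eta\cdot W(q)+\tfrac12b(s)|\eta|^2+S_*(q,\eta)\qquad(q\in\Omega,\ \eta\in\R^2)
\]
with the following properties.
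\begin{enumerate}
\item $W-\Theta$ is a function of $s$ of norm at most $\frac1{10}$. We have $b=0$ for $s\leq-1$ and $b=\tau$ for $s\geq1$. On $\{s=0\}$, we have $S=\eta\cdot\Theta+\frac12\tau_0|\eta|^2$.
\item $S_*$ and $e:=X(S)+\frac12|d_qS|^2$ are polynomials in $\eta$ with no constant or linear term.
\item $d\Theta,\ W-\Theta\prec\ve^{3/4}$;\quad $ds\prec\ve^{-1/8}$;\quad $\partial_\Theta\prec\ve^{-9/8}$;\quad $X\prec\ve^{1/4}$;\quad $S_*\prec\ve^{5/4}$;\quad $e\prec\ve^{2r}$.
\item The quadratic part $e^{(2)}$ of $e$ satisfies $|\partial_\Theta|^2|e^{(2)}|\leq\epsilon_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We solve $e=0$ to high order on short intervals of $s$. On each interval we adjust the speed of $X$ so that the increment of $S$ is the same along all flow lines.

\emph{Step 1. (Coordinates).} Put $\gamma=1/(100r)$ and $N=300r^2$. Let $\mathcal P$ be the span of the monomials of degrees $2,\dots,N$ in two variables. Fix $\kappa\in C_c^\infty((0,1),\R^2)$ such that these monomials, evaluated on $\kappa'$, are linearly independent functions. After a linear change of $\kappa$, we may assume that $\int\kappa'\kappa'^{T}$ is a positive multiple of the identity and that $|\kappa|\leq\frac1{10}$.

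Let $\delta_0\in(0,1]$. Starting from $0$ and proceeding outwards, cut the $s$-axis into intervals $I$ of length $\delta^2$. Here $\delta=\delta_0\ve_I^\gamma$, and $\ve_I$ is the value of $\ve$ at the endpoint of $I$ nearest to $0$. On $I$, let $\sigma\in[0,1]$ be the increasing affine coordinate, and set
\[
a=\ve_I^{1/2},\qquad W=\Theta+\ve_I\delta\kappa(\sigma),\qquad x=W/\ve_I,\qquad\text{so that}\quad dx=\ve_I^{-1}d\Theta+\delta^{-1}\kappa'\,ds .
\]
We work on $\{|W|\leq1\}$ in the coordinates $(x,\omega,\sigma)$. Call a function \emph{moderate} if its derivatives of each order $i$ in these coordinates are bounded by $C_iK^{c_i|s|}$, where $C_i$ is independent of $I$ and $\delta_0$, and $c_i$ depends only on $i$ and $r$. Sums, products, derivatives and integrals in $\sigma$ of moderate functions are moderate. By Lemma \ref{lem:charts}, the scalar products of the forms $\ve_I^{-1}d\Theta$, $d\omega$, $ds$ are moderate, and so is $|ds|^{-2}$. The function $(a\ve^{-1/2}-1)/\delta$ is moderate too.

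\emph{Step 2. (The equation).} Let $\partial_s$ denote differentiation at fixed $(W,\omega)$. We look for
\[
X=-\ve^{1/2}|ds|^2\mu^{-1}\partial_s,\qquad S=\eta\cdot W+\beta_I(\eta)+a\delta^2F(x,\omega,\sigma,\hat\eta),\qquad\hat\eta=a\eta/\delta,
\]
where $\mu$ is a positive function, $\beta_I\in\mathcal P$, and $F$ takes values in $\mathcal P$. Then
\[
a^{-1}d_qS=(\kappa'\cdot\hat\eta+\partial_\sigma F)\,ds+\delta\big(\ve_I^{-1}\hat\eta\cdot d\Theta+\partial_xF\cdot\delta\,dx+\delta\,\partial_\omega F\cdot d\omega\big).
\]
Hence $e=0$ is equivalent to
\begin{equation}\label{eq:F}
\partial_\sigma F=\tfrac\mu2\big[(\kappa'\cdot\hat\eta+\partial_\sigma F)^2+\delta\,Q(\hat\eta,dF)\big],
\end{equation}
where $Q$ is a quadratic form with moderate coefficients. The part of degree $i$ in $\hat\eta$ of the right side involves only the parts of $F$ of degree less than $i$. So, modulo degrees above $N$, equation \eqref{eq:F} is solved by successive integrations, uniquely once $F$ is given on one level of $\sigma$. Let $F$ be the solution vanishing at $\sigma=0$, and let $\cF(\mu)$ be its value at $\sigma=1$.

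\emph{Step 3. (Choice of the speed).} If we drop the term $\delta Q$, we find $\partial_\sigma F=\sum_{i=2}^Na_i\mu^{i-1}(\kappa'\cdot\hat\eta)^i$ with universal constants $a_i>0$. The value at $\sigma=1$ is then
\[
\cF_0(\mu)=\sum_{i=2}^Na_i\int_0^1\mu^{i-1}(\kappa'\cdot\hat\eta)^i\,d\sigma .
\]
By the choice of $\kappa$, the differential of $\cF_0$ at $\mu=1$ maps $C_c^\infty((0,1))$ onto $\mathcal P$. Fix a subspace $\mathcal E$ on which it restricts to an isomorphism $\mathcal D$.

We take $\mu=1+c$, where $c$ is a function of $(x,\omega)$ with values in $\mathcal E$. The expression
\[
\mathcal N(c)=\cF(1+c)-\cF_0(1)-\mathcal Dc
\]
is the sum of two terms. One is a fixed polynomial in $c$ with no constant or linear part. The other is $\delta$ times a polynomial in $c$ and its derivatives, with moderate coefficients. Define $c^0=0$ and $c^{i+1}=-\mathcal D^{-1}\mathcal N(c^i)$. By induction, $c^i/\delta$ and $(c^{i+1}-c^i)/\delta^{i+1}$ are moderate. We take $c=c^N$. Then $\delta^{-N}(\cF(\mu)-\cF_0(1))$ is moderate, since $\cF(\mu)-\cF_0(1)=\mathcal D(c^N-c^{N+1})$.

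\emph{Step 4. (Gluing).} Let $F'$ be the solution of \eqref{eq:F}, modulo degrees above $N$, that equals $\cF_0(1)$ at $\sigma=1$. The recursion shows that $\delta^{-N}(F-F')$ is moderate. Replace $F$ by $\chi(3\sigma)F+(1-\chi(3\sigma))F'$. The increment of $S$ across $I$ is now the polynomial $a\delta^2\cF_0(1)(a\eta/\delta)$, which does not depend on $q$. Let $\beta_I$ be the sum of these increments over the intervals to the left of $I$; its convergence is checked below.

Near a common endpoint of two intervals we have $W=\Theta$ and $\mu=1$, so $X$ is smooth. On both sides, $S$ solves $e=0$ modulo degrees above $N$, with the same data on that level. By uniqueness, $S$ is smooth.

\emph{Step 5. (Estimates).} Only finitely many derivatives of finitely many moderate functions are needed, and their exponents depend only on $r$. We can therefore fix $m=m(r)$ so that all the factors $K^{c|s|}$ that occur are $O(\ve^{-\gamma})$. Then $|\mu-1|\leq C\delta_0$, and $\mu\geq\frac12$ for small $\delta_0$.

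As a polynomial in $\hat\eta$, the function $e/\ve$ has coefficients equal to $\delta^N$ times moderate functions in degrees $2,\dots,N$, and moderate coefficients in higher degrees. In particular $|\partial_\Theta|^2|e^{(2)}|\leq C\delta_0$ with $C$ independent of $\delta_0$. We fix $\delta_0$ so that (4) holds.

From now on constants may depend on $\delta_0$. Each derivative in the atlas of $M$ costs a further factor $\delta^{-2}$ at most, and each unit interval of $s$ meets $O(\delta^{-2})$ intervals $I$. Up to factors $K^{c|s|}$, we have $|\partial_s|=O(\delta^{-1})$, $|d\Theta|=O(\ve)$ and $|\partial_\Theta|=O(\ve^{-1})$. The coefficients in $\eta$ of $a\delta^2F$ are $O(\ve^{3/2})$, and those of $e$ are $O(\ve^{3r})$, again up to such factors. All losses together are $O(\delta^{-2r-6}\ve^{-\gamma})=O(\ve^{-1/8})$. This gives the convergence of the sums $\beta_I$, and the bounds in (3) other than the one on $S_*$.

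Let $\beta_0$ and $\beta_+$ be the sums of the increments up to $s=0$ and up to $s=+\infty$. Their quadratic parts are $\frac12\tau_0|\eta|^2$ and $\frac12\tau|\eta|^2$, with $0<\tau_0<\tau$. Let $\beta_0'$ and $\beta_+'$ be their parts of degree at least $3$. Subtract from $S$ a $\mathcal P$-valued function of $s$ with no quadratic part, equal to $0$ for $s\leq-1$, to $\beta_0'$ at $s=0$, and to $\beta_+'$ for $s\geq1$. This changes $e$ only in degrees at least $3$ and only for $|s|\leq1$. Choose any smooth $b:\R\to[0,\tau]$ as in (1). Then $S_*\prec\ve^{5/4}$, and (1)--(4) hold.
\end{proof}

We set $d(r)=4m(r)+2$.

\subsection{Definition of $H$}

Introduce
\[
S^\flat=\eta\cdot\Theta+\tfrac12b(s)|\eta|^2,\qquad S_\lambda=(1-\lambda)S^\flat+\lambda S\quad(0\leq\lambda\leq1),\qquad\xi(q,p)=p(\partial_\Theta)\in\R^2 .
\]
At $p=d_qS_\lambda(q,\eta)$ we have $\xi=\eta+\lambda\,\partial_\Theta S_*(q,\eta)$. The last term is $O(|\eta|^2)$, and its coefficients have bounded derivatives up to order $r$. Hence, for small $\rho\in(0,1)$, this relation has an inverse $\eta_\lambda(q,\xi)=\xi+O(|\xi|^2)$ on $\{|\xi|\leq2\rho\}$, with bounded derivatives up to order $r$. We also take $\rho$ so small that $|\eta|<\rho/2$ implies
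\begin{equation}\label{eq:small}
|\xi|<\rho\qquad\text{and}\qquad\tau|\eta|+|\partial_\eta S_*|\leq\tfrac1{20}.
\end{equation}
Let $\zeta:\R^2\to[0,1]$ be smooth, equal to $1$ on the disc of radius $\frac12$ and supported in the open disc of radius $\frac34$. Define
\[
E(q,p)=\chi(|\xi|/\rho)\,e\big(q,\eta_1(q,\xi)\big),\qquad H=\tfrac12|p|^2+\zeta(\Theta)\big(p(X)-E\big)
\]
over $\Omega$, and $H=\frac12|p|^2$ elsewhere.

\begin{prop}
For $\epsilon_0$ and then $\rho$ small, $H$ is a Tonelli Hamiltonian of class $C^r$. It vanishes on $0_M$, the points $(z,0)$ with $z\in Z$ are rest points, and
\begin{equation}\label{eq:HJ}
H(q,d_qS(q,\eta))=0\qquad\text{for }q\in\Omega,\ |\Theta|<\tfrac12,\ |\eta|<\rho/2 .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:S}(3), the derivatives of $E$ of order at most $r$ are $O(\ve^{2r-9r/8}(1+|p|)^r)$. So $H-\frac12|p|^2$ and its derivatives up to order $r$ tend to $0$ as $q\to Z$, locally uniformly in $p$. By the mean value theorem, its extension by zero is $C^r$, with vanishing $r$-jet over $Z$.

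We have $\|\partial_p^2E\|\leq C\epsilon_0+C'\rho$, where $C$ depends only on $\chi$ and $C'$ is independent of $\rho$. Thus $\partial_p^2H>0$ for suitable $\epsilon_0$ and $\rho$. Since $X$ and $E$ are bounded, $H$ is superlinear. The remaining claims follow from the definition of $e$.
\end{proof}

\subsection{The Invariant Set}

Apply Theorem \ref{thm:grad} to a function $u_0$ for which $\frac12|x|^2-\frac{\tau_0}\tau u_0$ is not convex. This property is stable under small uniform perturbations. Replace the resulting function $u$ by $\tau^{-1}\alpha^2u(x/\alpha)$ with $\alpha$ small, and rescale the isotopy accordingly. If $\Delta$ is the closed disc of radius $\frac1{20}$, we obtain:
\begin{itemize}
\item $u$ and $h_t$ are supported in $\Delta$, and $|\nabla u|<\rho/2$;
\item $h_t\to\id-\tau\nabla u$ uniformly;
\item $\frac12|x|^2-\tau_0u$ is not convex.
\end{itemize}
Define
\[
\cL(S_\lambda)=\big\{(q,d_qS_\lambda(q,\nabla u(x))) : q\in\Omega,\ x=\partial_\eta S_\lambda(q,\nabla u(x))\big\}\ \cup\ \{(q,0) : q\notin\Omega\},
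\]
and put $\cL=\cL(S)$ and $\cL^\flat=\cL(S^\flat)$. By \eqref{eq:small}, the points with $x\in\Delta$ lie over $\{|\Theta|\leq\frac15\}$. Outside this region $\cL(S_\lambda)$ is the zero section. Since $d_qS_\lambda=O(\ve^{3/4})$, the set $\cL(S_\lambda)$ is compact.

We use Jacobi's classical theorem in the following form. Suppose that
\begin{equation}\label{eq:jacobi}
\partial_\lambda S_\lambda+G_\lambda(q,d_qS_\lambda)=0
\end{equation}
on an open set of triples $(\lambda,q,\eta)$. An orbit of $G$ through a point $(q,d_qS_\lambda(q,\eta))$ then keeps this form, with $\eta$ and $\partial_\eta S_\lambda$ constant, as long as it remains in that open set. The first assertion is the method of characteristics. The second follows by differentiating \eqref{eq:jacobi} in $\eta$.

\begin{prop}\label{prop:inv}
The set $\cL$ is invariant under $\phi_H^t$ and is not a graph.
\end{prop}

\begin{proof}
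As $\cL$ is closed, it is enough to show that the orbit of each of its points stays in $\cL$ for a short time in both directions. Over $Z$ the points of $\cL$ are rest points. Over $\Omega\cap\{|\Theta|<\frac12\}$, use \eqref{eq:HJ} and Jacobi's theorem. Elsewhere $\cL$ is locally the zero section, on which $H=0$.

Let $f=\frac12|x|^2-\tau_0u$. Choose a point $x_0$ where $f$ exceeds its convex envelope, and a subgradient $w$ of the envelope at $x_0$. Then $x_0$ is a convex combination of minimizers of $f(x)-w\cdot x$, without being one. So there are $x\neq x'$ with $\nabla f(x)=\nabla f(x')=w$. One of them lies in $\Delta$, whence $|w|<\frac14$. Take $q$ with $s(q)=0$ and $\Theta(q)=w$. By Proposition \ref{prop:S}(1), both $x$ and $x'$ give points of $\cL$ over $q$. Their coordinates $\xi$ are $(x-w)/\tau_0$ and $(x'-w)/\tau_0$, which are distinct.
\end{proof}

\ppart{Part II. The Symplectic Homeomorphism}

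\section{A Shrinking Lemma}\label{s:shrink}

We use coordinates $(\theta,\eta,y,\nu)$ on $T^*\R^2\times T^*\R^k$, and the sets $\Lambda_b$ of \eqref{eq:Lambda}.

\begin{lem}\label{lem:shrink}
Let $b\in\{0,\tau\}$, $R\geq1$ and $0<\epsilon<1$. For $\theta\in\Delta$, let $\Pi_\theta=\{(\theta,\eta,0,0) : |\eta|\leq R\}$. There is a homeomorphism $\varrho$, which is a uniform limit of time-one maps of Hamiltonians supported in
\[
\{d(\theta,\Delta)\leq\epsilon,\ |\eta|\leq R+1,\ |y|\leq\epsilon,\ |\nu|\leq\epsilon\},
\]
such that:
\begin{enumerate}
\item $\varrho$ preserves $\Lambda_b\times0_{\R^k}$;
\item $\varrho$ changes $\theta$ by at most $\epsilon$;
\item $\varrho(\Pi_\theta)$ has diameter at most $\epsilon$ for every $\theta\in\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon'=\epsilon/100$ and $P=\id-b\nabla u$. If $b=0$, replace $h_t$ by the identity. In both cases $h_t\to P$, and so $P(\Delta)\subset\Delta$. Fix a cut-off $c_0(y,\nu)$ equal to $1$ near the origin and supported in $\{|y|,|\nu|\leq\epsilon\}$.

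\emph{Step 1. (Shrinking inside $\Lambda_b$).} Choose $t_0$ with $\|h_t-P\|_\infty<\epsilon'$ for $t\geq t_0$. For $T$ large, the isotopy $g_t=h_{t_0}^{-1}h_{t_0+tT}$, $t\in[0,1]$, satisfies
\begin{equation}\label{eq:g}
\|Pg_t-P\|_\infty<2\epsilon',\qquad\|\nabla u\circ g_1-\nabla u\circ h_{t_0}^{-1}\circ P\|_\infty<\epsilon'.
\end{equation}
Let $v_t$ be its generating vector field. In coordinates $(x,\xi,y,\nu)$, consider the Hamiltonian
\[
G_t=c\,\xi\cdot v_{ct}(x),\qquad c=c_0(y,\nu)\big(1-\chi(-\tfrac1n\log|\xi|)\big).
\]
It is smooth, it is supported in $\{x\in\Delta,\ |\xi|\leq e^{-n}\}$, and $|\xi|\,|\partial_\xi c|=O(1/n)$. Along its orbits,
\[
\dot x=c\,v_{ct}(x)+O(1/n),\qquad(\dot\xi,\dot y,\dot\nu)=O(|\xi|),\qquad\text{hence}\quad\dot c=O(1/n).
\]
For constant $c$, the flow of $c\,v_{ct}$ is $g_{ct}$. By Gr\"onwall's inequality, $x(1)=g_{c(0)}(x(0))+O(1/n)$ uniformly. The time-one map preserves the zero section. It also preserves $T^*\R^2\times\{(0,0)\}$, where it sends $(x,0)$ to $(g_1x,0)$.

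Conjugate this map by $\Gamma\times\id$, where
\[
\Gamma(x,\xi)=\big(P(x)-b\xi,\ \xi+\nabla u(x)\big),
\]
and call the result $\varrho_1$. The homeomorphism $\Gamma$ sends the zero section to $\Lambda_b$. Smoothing $u$ approximates it uniformly by symplectomorphisms. For large $n$, the map $\varrho_1$ is therefore a limit of the required kind and is supported in $\{|\eta|<1\}$. It satisfies (1), and by \eqref{eq:g} it changes $\theta$ by at most $3\epsilon'$.

Denote by $\varrho_0$ its restriction to $T^*\R^2\times\{(0,0)\}$. For $z\in T^*\R^2$, put
\[
\eta^*(z)=\nabla u\big(h_{t_0}^{-1}(\theta(\varrho_0^{-1}z))\big).
\]
This continuous function is constant on each $\varrho_0(\Pi_\theta)$. At the point $z=\Gamma(g_1x,0)$ we have $\eta=\nabla u(g_1x)$ and $\theta(\varrho_0^{-1}z)=P(x)$. So \eqref{eq:g} gives $|\eta-\eta^*|<\epsilon'$ on $\Lambda_b$. Consequently, there is a smooth $\alpha:T^*\R^2\to\R^2$ that vanishes near $\Lambda_b$, is supported in $\{d(\theta,\Delta)\leq4\epsilon',\ |\eta|\leq R+1\}$, and satisfies
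\[
|\eta-\alpha-\eta^*|<2\epsilon'\qquad\text{on }Y:=\textstyle\bigcup_{\theta\in\Delta}\varrho_0(\Pi_\theta).
\]

\emph{Step 2. (Shrinking the momenta).} For a new large $n$, let
\[
w(\theta)=(e^{in\theta_1},e^{in\theta_2})\in\R^4\subset\R^k,\qquad w_i=\tfrac1n\partial_{\theta_i}w .
\]
The vectors $w_1,w_2$ are orthonormal. Let $c_1(\theta,\eta)$ be a cut-off equal to $1$ on $\{d(\theta,\Delta)\leq4\epsilon',\ |\eta|\leq R+\frac12\}$ and supported in $\{d(\theta,\Delta)\leq\epsilon,\ |\eta|\leq R+1\}$. Let $\varrho_2$ and $\varrho_3$ be the time-one maps of
\[
G'=-n^{-1/2}c_0\;y\cdot(\alpha_1w_1+\alpha_2w_2),\qquad G''=n^{-1/2}c_0c_1\;\nu\cdot w .
\]
Both have $\dot\theta=O(n^{-1/2})$. The first is supported away from $\Lambda_b\times T^*\R^k$. The second vanishes on $\{\nu=0\}$, where its flow moves only $y$. Hence both preserve $\Lambda_b\times0_{\R^k}$.

Let $z=(\theta,\eta)\in Y$. For large $n$, the cut-offs equal $1$ along the orbits considered below. We have
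\[
\varrho_2(z,0,0)=\big(z,\,0,\,n^{-1/2}(\alpha_1(z)w_1+\alpha_2(z)w_2)\big).
\]
From this point, the flow of $G''$ keeps $\theta$ and $\nu$ fixed, and
\[
\dot y=n^{-1/2}w,\qquad\dot\eta_i=-n^{1/2}\nu\cdot w_i=-\alpha_i(z).
\]
Thus $\varrho_3\varrho_2(z,0,0)=(\theta,\,\eta-\alpha(z),\,O(n^{-1/2}),\,O(n^{-1/2}))$. Since $\eta-\alpha$ is within $2\epsilon'$ of a constant on each $\varrho_0(\Pi_\theta)$, the map $\varrho=\varrho_3\varrho_2\varrho_1$ has the required properties.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

By Proposition \ref{prop:inv}, it remains to write $\cL$ as the image of $0_M$ under an element of $\cH$. We first do this for $\cL^\flat$. All maps below are supported over a compact subset of $\cM$, and are extended to $T^*M$ by the identity.

\subsection{Approximating Lagrangians}

Let $\mathbb L\subset T^*\cM$ be defined as $\cL^\flat$ is, but from the function $\eta\cdot\theta+\frac12b(s_0)|\eta|^2$, which is smooth on all of $\cM$. Where $|y|\leq\frac12$, it equals $\Lambda_0\times0_{\R^k}$ at one pole and $\Lambda_\tau\times0_{\R^k}$ at the other. For $n\geq1$, put $\cL_n=\hat\Phi_n(\mathbb L)$, completed by the zero section outside $\cM$.

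The set $\mathbb L$ is obtained from the zero section by two maps. The first is the translation by $d(u\circ\theta)$, which belongs to $\cH$ because $u$ is a $C^1$-limit of smooth functions. The second is the time-one map of $-\frac12b(s_0)|\eta|^2\zeta(\theta)\chi(|\eta|)$. Conjugating their composition by $\hat\Phi_1$, we obtain $\psi_1\in\cH$ with $\psi_1(0_M)=\cL_1$.

The sets $\cL_n$ and $\cL^\flat$ coincide outside the tubes $\Phi_n(\{|y|\leq2^{-n}\})$. Over these tubes, both meet every fibre and consist of covectors whose norm tends to $0$ with $n$. Hence $\cL_n\to\cL^\flat$ in the Hausdorff topology.

At each pole, define
\[
B_n(R)=\{(x,y,p)\in T^*(\R^2\times\R^k) : d(x,D^n\Delta)\leq R,\ |y|\leq1,\ |p|\leq RD^{-n}\},
\]
\[
U_n(R)=\hat A^{-n}B_n(R)=\{d(\theta,\Delta)\leq RD^{-n},\ |y|\leq2^{-n},\ |(\eta,(D/2)^n\nu)|\leq R\},
\]
and $V_n(R)=\hat\Phi_nU_n(R)=\hat j^nB_n(R)$. Thus $V_n(R)$ is a compact set with two \emph{pieces}, one for each pole. The sets $U_n(R)$ decrease to $\bigcup_{\theta\in\Delta}\Pi_\theta$ at each pole.

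Let $C_0\geq1$ bound the displacement of the maps $J_t$, and put $R_0=4C_0$. Since $K^3/D\leq\frac12$, we have $\hat jB_{n+1}(R)\subset B_n(R/2+C_0)$. Therefore:
\begin{itemize}
\item[(a)] For $R\geq R_0$, the sets $V_n(R)$ decrease to $\Phi(\Delta\times\{\text{poles}\})\subset0_M$.
\item[(b)] For all $n$ and $R$, we have $V_{n'}(R)\subset V_n(R_0)$ when $n'$ is large.
\end{itemize}

\begin{lem}\label{lem:move}
There are constants $C_1\geq2$ and $C$ with the following property. For $n\geq1$ and $R\geq R_0$, there is a Hamiltonian isotopy supported in $V_n(C_1R)$ whose time-one map $\sigma_{n,R}$ equals $\hat\Phi_{n+1}\hat\Phi_n^{-1}$ on $V_n(R)$, sends $\cL_n$ to $\cL_{n+1}$, and changes $\Theta$ by at most $CD^{-n}$.
\end{lem}

\begin{proof}
We have $\Phi_{n+1}\Phi_n^{-1}=j^nJ_1j^{-n}$. The isotopy $\hat J_t$ is generated by $p(v_t)$, where $v_t$ is a periodic vector field. For a suitable $C_1$, it keeps $B_n(R)$ inside $B_n(C_1R/2)$. Multiply $p(v_t)$ by $\chi(2|p|D^n/(C_1R))$, and by a cut-off in $x$ equal to $1$ within distance $C_1R/2$ of $D^n\Delta$ and to $0$ beyond distance $C_1R$. The speed of the resulting flow in the base is bounded independently of $n$ and $R$. Conjugate this flow by $\hat j^n$. The bound on $\Theta$ follows from \eqref{eq:Theta}.

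Over the projection of $V_n(R)$, the set $\cL_n$ is contained in $V_n(R)$. Over the rest of the tubes it is the zero section, which the flow preserves. Hence $\sigma_{n,R}(\cL_n)=\cL_{n+1}$.
\end{proof}

\subsection{The Inductive Step}

Put $R_1=C_1R_0$, $R_2=C_1R_1$ and $V_n=V_n(R_1)$.

\begin{lem}\label{lem:ind}
There is a constant $C_2$ with the following property. Given $n\geq1$, $\psi\in\cH$ and $\epsilon>0$, there exist $n'>n$ and $\sigma\in\cH$ such that:
\begin{enumerate}
\item $\sigma$ is supported in $V_n$, preserves its two pieces, and changes $\Theta$ by at most $C_2D^{-n}$;
\item $\sigma(\cL_n)=\cL_{n'}$;
\item if $z,z'$ lie in the same piece of $V_{n'}$ and $|\Theta(z)-\Theta(z')|\leq4C_2D^{-n'}$, then their images under $(\sigma\psi)^{-1}$ are at distance at most $\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
By (b), there is $l>n$ with $V_l(R_2)\subset V_n$. Let $\sigma'=\sigma_{l-1,R_0}\cdots\sigma_{n,R_0}$. The map $\Xi=\psi^{-1}\sigma'^{-1}\hat\Phi_l$ is uniformly continuous on $U_l(R_2)$. Apply Lemma \ref{lem:shrink} at both poles, with $R=R_1$ and a sufficiently small parameter. We obtain a map $\varrho$ that is supported in $U_l(R_2)$, preserves $\mathbb L$, changes $\theta$ by at most $D^{-l}$, and satisfies
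\[
\operatorname{diam}\Xi\varrho(\Pi_\theta)\leq\epsilon/2\qquad\text{for all }\theta\in\Delta .
\]
For $n'>l$, set
\[
\sigma=\sigma_{n'-1,R_1}\cdots\sigma_{l,R_1}\circ\hat\Phi_l\varrho^{-1}\hat\Phi_l^{-1}\circ\sigma' .
\]
Properties (1) and (2) follow from Lemma \ref{lem:move}, (a) and \eqref{eq:Theta}. The constant $C_2$ is independent of all choices.

For $l\leq i<n'$ we have $U_{n'}(R_1)\subset U_i(R_1)$. So the product $\sigma_{n'-1,R_1}\cdots\sigma_{l,R_1}$ equals $\hat\Phi_{n'}\hat\Phi_l^{-1}$ on $\hat\Phi_lU_{n'}(R_1)$. Hence
\[
(\sigma\psi)^{-1}=\Xi\,\varrho\,\hat\Phi_{n'}^{-1}\qquad\text{on }V_{n'}.
\]
If $z,z'$ are as in (3), their images under $\hat\Phi_{n'}^{-1}$ lie in $U_{n'}(R_1)$ at the same pole. By \eqref{eq:Theta}, their $\theta$-coordinates differ by $O(D^{-n'})$. As $n'\to\infty$, both therefore become uniformly close to a single set $\Pi_\theta$. The continuous map $\Xi\varrho$ does not depend on $n'$, so (3) holds for large $n'$.
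\end{proof}

\subsection{Passage to the Limit}

\begin{prop}\label{prop:flat}
There is $\psi^\flat\in\cH$ with $\psi^\flat(0_M)=\cL^\flat$.
\end{prop}

\begin{proof}
Start from $n_1=1$ and $\psi_1$. Apply Lemma \ref{lem:ind} to $(n_i,\psi_i,1/i)$, and set $n_{i+1}=n'$ and $\psi_{i+1}=\sigma\psi_i$. Then $\psi_i(0_M)=\cL_{n_i}$.

For $i'>i$, the map $\psi_{i'}\psi_i^{-1}$ is supported in $V_{n_i}$, preserves its pieces, and changes $\Theta$ by at most $2C_2D^{-n_i}$. By (a), each piece decreases to a compact set on which $\Theta$ is injective. Hence $\psi_i$ converges uniformly to a continuous map $\psi^\flat$. This map is onto, and it equals $\psi_1$ outside a compact set.

Suppose that $\psi^\flat(z)=\psi^\flat(z')$, and let $i\geq2$. A point outside $V_{n_i}$ is fixed by all later maps, and a point of one of its pieces remains in that piece. There are thus two cases.
\begin{itemize}
\item Both $\psi_i(z)$ and $\psi_i(z')$ lie outside $V_{n_i}$. Then they are equal, and $z=z'$.
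\item Both lie in the same piece. Then their $\Theta$-values differ by at most $4C_2D^{-n_i}$, and Lemma \ref{lem:ind}(3) gives $d(z,z')\leq1/(i-1)$.
\end{itemize}
Since $i$ is arbitrary, $z=z'$. So $\psi^\flat$ is a homeomorphism, and it belongs to $\cH$. Finally $\psi^\flat(0_M)=\lim\cL_{n_i}=\cL^\flat$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We construct $\Psi\in\cH$ with $\Psi(\cL^\flat)=\cL$. Fix $C_3$ such that $|d_qS_\lambda|<C_3\ve^{1/4}$ for $|\eta|<\rho/2$. Over $\Omega$, define
\[
G_\lambda(q,p)=-\zeta(\Theta)\,\chi\Big(\frac{|\xi|}\rho\Big)\,\chi\Big(\frac{|p|}{C_3\ve^{1/4}}\Big)\,(S-S^\flat)\big(q,\eta_\lambda(q,\xi)\big).
\]
The last factor and its derivative in $\xi$ are $O(\ve^{3/4})$. So $\partial_pG_\lambda$ is the sum of a combination of the fields $\partial_\Theta$ with coefficients $O(\ve^{3/4})$ and of a vector of norm $O(\ve^{1/2})$. By Proposition \ref{prop:S}(3),
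\[
|\dot s|+|\dot\Theta|=O(\ve^{1/4})
\]
along the orbits. Moreover, an orbit that meets the support of $G$ stays in $\{|p|\leq2C_3\ve^{1/4}\}$.

The flow is therefore defined for $\lambda\in[0,1]$, and it changes $s$ by a bounded amount. By continuity of $\Phi$, its displacement tends to $0$ as $|s|\to\infty$. Its time-one map thus extends by the identity to a homeomorphism $\Psi$ of $T^*M$. The Hamiltonians $\chi(|s|/n)G_\lambda$ are smooth and compactly supported on $T^*M$, and they obey the same estimates. Their time-one maps converge uniformly to $\Psi$. Hence $\Psi\in\cH$.

Equation \eqref{eq:jacobi} holds for $|\Theta|<\frac12$ and $|\eta|<\rho/2$. The points of $\cL(S_\lambda)$ with $x\in\Delta$ lie over $\{|\Theta|\leq\frac15\}$, so Jacobi's theorem applies to them for all $\lambda$, in both time directions. The remaining points over $\Omega$ form the zero section over $\{\partial_\eta S_\lambda(q,0)\notin\Delta\}$. They too are carried to one another, because $G_\lambda$ vanishes on the zero section and Jacobi's theorem with $\eta=0$ transports the complementary part of it. Thus $\Psi(\cL^\flat)=\cL$.

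By Proposition \ref{prop:flat}, the homeomorphism $\psi=\Psi\psi^\flat\in\cH$ sends $0_M$ to $\cL$. By Proposition \ref{prop:inv}, this set is invariant under the flow of the $C^r$ Tonelli Hamiltonian $H$ and is not a graph. \qed

\begin{thebibliography}{AOS}
\bibitem[AOS]{AOS} L. Amorim, Y.-G. Oh, J. O. dos Santos, \emph{Exact Lagrangian submanifolds, Lagrangian spectral invariants and Aubry--Mather theory}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 411--434.
\bibitem[Ar]{Ar} M.-C. Arnaud, \emph{On a theorem due to Birkhoff}, Geom. Funct. Anal. 20 (2010), 1307--1316.
\bibitem[AV]{AV} M.-C. Arnaud, A. Venturelli, \emph{A multidimensional Birkhoff theorem for time-dependent Tonelli Hamiltonians}, Calc. Var. Partial Differential Equations 56 (2017), no. 122.
\bibitem[BS]{BS} P. Bernard, J. O. dos Santos, \emph{A geometric definition of the Ma\~n\'e--Mather set and a theorem of Marie-Claude Arnaud}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 167--178.
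\bibitem[BP]{BP} M. Bialy, L. Polterovich, \emph{Hamiltonian systems, Lagrangian tori and Birkhoff's theorem}, Math. Ann. 292 (1992), 619--627.
\bibitem[Bg]{Bg} R. H. Bing, \emph{A homeomorphism between the 3-sphere and the sum of two solid horned spheres}, Ann. of Math. 56 (1952), 354--362.
\bibitem[Bi]{Bi} G. D. Birkhoff, \emph{Surface transformations and their dynamical applications}, Acta Math. 43 (1922), 1--119.
\bibitem[BHS]{BHS} L. Buhovsky, V. Humili\`ere, S. Seyfaddini, \emph{A $C^0$ counterexample to the Arnold conjecture}, arXiv:1609.09192; \emph{An Arnold-type principle for non-smooth objects}, arXiv:1909.07081.
\bibitem[BO]{BO} L. Buhovsky, E. Opshtein, \emph{Some quantitative results in $C^0$ symplectic geometry}, Invent. Math. 205 (2016), 1--56.
\bibitem[Ch]{Ch} S. Charfi, \emph{A multidimensional Birkhoff theorem for recurrent Lagrangian submanifolds by a Tonelli Hamiltonian}, arXiv:2507.14561.
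\bibitem[CT]{CT} S. Charfi, I. Trifa, \emph{A multidimensional Birkhoff theorem for some $C^0$ Lagrangians}, arXiv:2609.28373.
\bibitem[FFR]{FFR} A. Fathi, A. Figalli, L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.
\bibitem[Gr]{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem[He]{He} M. Herman, \emph{In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques}, Publ. Math. IH\'ES 70 (1989), 47--101.
\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.
\bibitem[Mn]{Mn} R. Ma\~n\'e, \emph{On the minimizing measures of Lagrangian dynamical systems}, Nonlinearity 5 (1992), 623--638.
\bibitem[Ma]{Ma} J. N. Mather, \emph{Examples of Aubry sets}, Ergodic Theory Dynam. Systems 24 (2004), 1667--1723.
\bibitem[Wh]{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.
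\end{thebibliography}

\end{document}
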